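# Homogeneity by isotopy and local flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throughout, $M$ is a topological $n$-manifold and $G$ is a path-connected group of homeomorphisms of $M$ (e.g. those reached by isotopies preserving a given subset). We cover each orbit of $G$ by *plaques*: locally compact subsets which no isotopy in $G$ can leave instantly.

For $n=3$ we prove that every orbit is an injectively immersed, locally flat submanifold. In particular, a simple closed curve in $\mathbb R^3$ which is homogeneous by isotopy is tame. This settles a problem going back to Shilepsky (1973).

For every $n\ge 3$ we prove that an $(n-1)$-manifold in $M$ which is homogeneous by isotopy is locally flat.

Examples show that local flatness fails in each codimension greater than two.

## 1 Introduction

This paper asks whether a wild set can slide along itself. Wild knots can be very symmetric: there are knots in which any point can be taken to any other by an ambient homeomorphism preserving the knot. We show that such symmetry cannot be realised by a continuous movement.

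We first set out the definitions and results, so that the discussion afterwards can refer to them.

Manifolds are Hausdorff and second countable, and have no boundary unless we say so. Let $\mathbb I=[0,1]$, and give $\mathrm{Homeo}(M)$ the compact-open topology. A non-empty subset $X\subseteq M$ is *homogeneous by isotopy* if for all $x,y\in X$ there is a path $h$ in $\mathrm{Homeo}(M)$ with
$$h_0=\mathrm{id}_M,\qquad h_t(X)=X\ \text{ for all }t\in\mathbb I,\qquad h_1(x)=y .$$
Equivalently, $X$ is an orbit of a path-connected subgroup of $\mathrm{Homeo}(M)$. A $k$-manifold $X\subseteq M$ is *locally flat* if each of its points has a neighbourhood $U$ with $(U,U\cap X)\cong(\mathbb R^n,\mathbb R^k)$.

**Theorem 1.1.** *Let $M$ be a $3$-manifold and $G\le\mathrm{Homeo}(M)$ a path-connected subgroup. Each orbit of $G$ is the image of a connected manifold under a continuous injection which restricts, near each point, to a locally flat embedding.*

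The group need not be closed, locally compact, or generated by flows.

**Theorem 1.2.** *Let $X$ be a locally compact subset of an $n$-manifold, $n\geq 3$, which is homogeneous by isotopy. Then $X$ is a locally flat submanifold if*

*(I) $n=3$, or*

*(II) $X$ is an $(n-1)$-manifold.*

**Main Introduction.** In the smooth category, homogeneity forces regularity. Orbits of families of smooth vector fields are immersed submanifolds [St, Su], and $C^1$-homogeneous compacta in $\mathbb R^n$ are $C^1$-submanifolds [RSŠ]. Theorem 1.1 is a topological version of the first result. For a single flow it follows from Whitney's cross-sections [Wh]. A two-dimensional relative is the description of accessibility classes in [RV]; there no wildness can arise.

Ambient homogeneity alone does not suffice in the topological category, as the wild knots of [Sh74, HV] show. The problem of whether homogeneity by isotopy suffices for curves goes back to Shilepsky [Sh73], and we know of no earlier solution. There are two difficulties. An isotopy, unlike a flow, has no cross-sections. Also a wild curve may pierce no disk [Bi56], so there may be no punctured disk into which small loops of the complement can be slid. We instead cut and reglue space so that the isotopy becomes periodic, and then use the theory of centralisers in $3$-manifold groups.

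In codimension one, Daverman [Da78] asked whether a $2$-sphere in $\mathbb R^3$ is tame if each of its isotopies extends to $\mathbb R^3$. Garza [Ga] answered this question, and we claim no novelty for $2$-spheres in $\mathbb R^3$. Theorem 1.2(II) covers all dimensions and assumes only transitivity. Theorem 1.2(I) does not assume that $X$ is a manifold.

Two of our tools have classical antecedents. Top-dimensional cycles were used to study homogeneous spaces in [Mo, BB]. Local constancy of homology sheaves has been deduced from homogeneity when the stalks are finitely generated, or when germs can be transported along all paths (see [Bry]). We have neither hypothesis, and Proposition 6.1 takes their place.

We work in the topological category throughout. The case of codimension two with $n\ge4$ is not decided here.

### 1.1 Paper Overview

Section 2 fixes notation and states the published results that we use. Section 3 constructs plaques (Proposition 3.5). Sections 4 and 5 treat plaques of dimension one and two in a $3$-manifold, and end with the proofs of Theorems 1.1 and 1.2(I). Section 6 proves Theorem 1.2(II). Section 7 contains examples. A lemma on $3$-manifolds is proved in the Appendix.

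### Glossary

| Term | Meaning |
|---|---|
| $G$, $\mathcal O=Gx_0$ | A path-connected subgroup of $\mathrm{Homeo}(M)$, and one of its orbits |
| isotopy, track | See Definition 2.1 |
| piece | See Definition 3.1 |
| plaque | See Definition 3.4 |
| coordinate ball | An open subset of $M$ identified with $\mathbb R^n$ |

## 2 Preliminaries

Here we introduce tracks, and then collect criteria for recognising manifolds and locally flat embeddings.

### 2.1 Isotopies and tracks

Recall that $\mathrm{Homeo}(M)$ is a topological group [Ar]. Fix a metric on $M$ and a path-connected subgroup $G$.

**Definition 2.1.** An *isotopy* is a path $h$ in $G$ with $h_0=\mathrm{id}_M$. A *track* is a path $t\mapsto g_t(y)$, where $y\in M$ and $g$ is any path in $G$.

This path is the track of $g_0(y)$ under the isotopy $g_tg_0^{-1}$. Subpaths, reparametrisations, reversals, concatenations and $G$-translates of tracks are tracks.

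**Lemma 2.2.** *Suppose $y$ is not fixed by $G$, and let $\mathcal N$ be a neighbourhood of $\mathrm{id}_M$. There is an isotopy $h$ with $h_1(y)\ne y$ and $h_th_s^{-1}\in\mathcal N$ for all $s,t$.*

*Proof.* Take an isotopy $g$ with $g_1(y)\neq y$. Subdivide $\mathbb I$ so finely that $g_tg_s^{-1}\in\mathcal N$ whenever $s,t$ lie in one subinterval. Let $[a,b]$ be the first subinterval with $g_b(y)\ne y$. Then $g_a(y)=y$, and we use $g_tg_a^{-1}$ for $a\le t\le b$. ∎

### 2.2 Recognition theorems

**Theorem 2.3** ([Bi61] for $n=3$; [FQ, §9.3] for $n=4$; [Če, Da73] for $n\ge5$). *Let $\Sigma$ be an $(n-1)$-manifold embedded as a closed subset of an $n$-manifold. Suppose each neighbourhood $U$ of each $x\in\Sigma$ contains a neighbourhood $V$ of $x$ such that all loops in $V\setminus\Sigma$ are null-homotopic in $U\setminus\Sigma$. Then $\Sigma$ is locally flat.*

**Theorem 2.4** ([Ni]; see also [Ca, BW]). *Let $K$ be a $1$-manifold embedded as a closed subset of a $3$-manifold. Suppose that, for each $x\in K$ and each sufficiently small neighbourhood $U$ of $x$, the image of $\pi_1(V\setminus K)\to\pi_1(U\setminus K)$ is infinite cyclic for all sufficiently small connected open neighbourhoods $V$ of $x$. Then $K$ is locally flat.*

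**Remark 2.5.** It suffices to find, for each small coordinate ball $U$ about $x$, one ball $V$ for which this image is abelian. Indeed, Alexander duality gives $H_1(V\setminus K)\cong H^1_c(K\cap V)$, naturally in the ball $V$. So for small connected $V'$ the image of $H_1(V'\setminus K)$ in $H_1(V\setminus K)$ is infinite cyclic, and it injects into $H_1(U\setminus K)$.

**Theorem 2.6** (Wilder; see [Br, V.16.32]). *Let $F$ be a finite-dimensional, locally compact, separable metric space. Suppose its Borel–Moore homology sheaves $\mathcal H_p(F;\mathbb Z/2)$ vanish for $p\ne2$, and $\mathcal H_2$ is locally constant with stalk $\mathbb Z/2$. Then $F$ is a $2$-manifold.*

We also use the following standard facts [HW, Na].

- A closed set of dimension at most $n-2$ separates no connected open subset of an $n$-manifold. Hence loops can be pushed off it.
- A map between compact metric spaces with totally disconnected fibres does not lower dimension.
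- A Peano continuum containing no triod (a copy of the letter T) is a point, an arc or a circle.
- A Peano continuum containing no simple closed curve has only countably many points which are centres of triods.

## 3 Plaques of an orbit $\mathcal O$

In this section $n$ is arbitrary and $\mathcal O=Gx_0$ is an orbit. We exhaust $\mathcal O$ by compact sets. We then show that the support of a cycle of the largest possible dimension in these sets is locally invariant.

### 3.1 Pieces: compact families of points of $\mathcal O$

**Definition 3.1.** A *piece* is a set $\{g(u)x_0 : u\in P\}$, where $P$ is a non-empty compact polyhedron, possibly disconnected, and $g\colon P\to G$ is continuous.

Finite unions and $G$-translates of pieces are pieces. If $A$ is a piece and $h$ is an isotopy, then $\bigcup_t h_t(A)$ is a piece.

**Lemma 3.2.** *Let $A$ be a piece.*

*(I) For each $\varepsilon>0$ there is $\delta>0$ such that points of $A$ at distance less than $\delta$ are joined by a track in $A$ of diameter less than $\varepsilon$.*

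*(II) Each point has arbitrarily small neighbourhoods in $A$ which are Peano continua.*

*Proof.* Triangulate $P$ so that the images of the simplices have diameter less than $\varepsilon/2$. Any two points in one such image are joined by a track in it. For (I), take $\delta$ smaller than the distance between any two disjoint images. For (II), take the union of the images containing the point. ∎

### 3.2 Invariant supports

We state the next lemma abstractly, since it will be used again in Section 6.

**Lemma 3.3.** *Let $Z$ be a Hausdorff space, and $\mathcal A$ a non-empty family of non-empty compact metrisable subsets of bounded dimension. There are $A\in\mathcal A$, an open set $O\subseteq Z$, and a non-empty set $F\subseteq A\cap O$, closed in $O$, with the following property.*

*Let $k\colon A\times\mathbb I\to Z$ be a homotopy of the inclusion through injective maps, with image contained in a member of $\mathcal A$. Then for each $z\in F$ we have $k_t(z)\in F$ for all sufficiently small $t$.*

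*Proof.* Use Čech cohomology with coefficients $\mathbb Z/2$. Let $d$ be the largest integer such that $H^d_c(A\cap O)\ne0$ for some $A\in\mathcal A$ and some open $O$. Fix such $A$ and $O$, and a non-zero linear functional $\mu$ on this group. By extension by zero, $\mu$ is also defined on $H^d_c(W)$ for each open $W\subseteq A\cap O$.

Let $F$ consist of those $z\in O$ such that $\mu$ is non-zero on $H^d_c(A\cap O')$ for every open $O'$ with $z\in O'\subseteq O$. This set is closed in $O$ and contained in $A$. The groups $H_c^{d+1}$ vanish, so by Mayer–Vietoris $H^d_c(A\cap O)$ is spanned by classes coming from the members of any given open cover. Hence $F\neq\emptyset$.

Let $z\in F$, and let $k$ have image in $A'\in\mathcal A$. Choose a compact neighbourhood $C\subseteq O$ of $z$ in $A$. Write $C^\circ$ for its interior in $A$, and $\partial C=C\setminus C^\circ$. There are an open set $O_1\subseteq O$ and $\varepsilon>0$ such that
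$$k_t(z)\in O_1,\qquad k_t(\partial C)\cap O_1=\emptyset\qquad(0\le t\le\varepsilon).$$
Fix $t\le\varepsilon$, and let $O'\subseteq O_1$ be an open neighbourhood of $k_t(z)$. The maps of compact pairs $k_0,k_t\colon(C,\partial C)\to(A',A'\setminus O')$ are homotopic. Therefore
$$k_0^*=k_t^*\colon H^d_c(A'\cap O')\longrightarrow H^d_c(C^\circ).$$

The set $W=C\cap k_t^{-1}(O')$ is an open neighbourhood of $z$ in $A$, and $k_t$ embeds it as a closed subset of $A'\cap O'$. The complement of this subset has vanishing $H_c^{d+1}$, so $H^d_c(A'\cap O')\to H^d_c(W)$ is onto. Since $z\in F$, it follows that $\mu k_t^*\ne0$.

Thus $\mu k_0^*\neq0$. But $\mu k_0^*$ is the restriction to $H_c^d(A\cap O')$ followed by $\mu$. As $O'$ was arbitrarily small, $k_t(z)\in F$. ∎

### 3.3 Plaques and the orbit topology

**Definition 3.4.** A *plaque* is a non-empty locally closed subset $F\subseteq M$, contained in a piece, such that every track starting in $F$ remains in $F$ for some positive time.

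Non-empty open subsets and $G$-translates of plaques are plaques.

**Proposition 3.5.**

*(I) Each point of $\mathcal O$ lies in a plaque.*

*(II) Let $F$ be a plaque and $U$ an open set in which $F\cap U$ is closed. A track in $U$ either lies in $F$ or misses $F$.*

*(III) A plaque is open in each piece containing it. Hence two plaques through a point coincide near that point.*

*(IV) Countably many plaques cover $\mathcal O$. If the subspace $\mathcal O\subseteq M$ is locally compact, then plaques are open in $\mathcal O$.*

*Proof.* (I) Apply Lemma 3.3 to the family of pieces, with $k_t=h_t|_A$ for an isotopy $h$. The resulting set $F$ is a plaque, and its translates cover $\mathcal O$.

(II) The set of times at which the track lies in $F$ is closed. It is also open, by the definition of a plaque applied to subpaths and their reversals.

(III) The first statement follows from (II) and Lemma 3.2(I). For the second, take a piece containing both plaques.

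(IV) Let $F\ni x_0$ be a plaque which is closed in an open set $U$. The isotopies, regarded as maps $M\times\mathbb I\to M$, form a second countable space. For an isotopy $h$, the condition
$$h'_t(x_0)\in h_t(U)\quad\text{for all }t$$
defines an open neighbourhood of $h$. For such $h'$, part (II) applied to the track $h_t^{-1}h'_t(x_0)$ gives $h_1'(x_0)\in h_1(F)$. Countably many of these neighbourhoods cover the space of isotopies, so countably many translates of $F$ cover $\mathcal O$.

Plaques are $\sigma$-compact. If $\mathcal O$ is locally compact, Baire's theorem therefore gives a plaque which is open in $\mathcal O$. By translation and (III), all plaques are open. ∎

Thus the plaques form a basis for a second countable topology on $\mathcal O$, the *orbit topology*. Tracks are continuous in this topology, so it is connected.

**Remark 3.6.** Let $F$ be a plaque. By (III) and Lemma 3.2, $F$ is locally path-connected, and each path in $F$ can be uniformly approximated by tracks in $F$ with the same ends. In particular, any two points of a connected open subset of $F$ are joined by a track in that subset.

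Also $F$ is *locally homogeneous*: for $x,y\in F$, some element of $G$ takes $x$ to $y$, and takes the germ of $F$ at $x$ to its germ at $y$.

## 4 One-dimensional plaques: wrapping an isotopy around $S^1\times S^2$

In this section $n=3$, and $F$ is a plaque which is a $1$-manifold. We build a copy of $S^1\times S^2$ in which an isotopy along $F$ closes up. Small loops in the complement of $F$ then sweep out tori, and the following lemma applies.

Notation: for a loop in $S^1\times S^2$, we write $\varphi$ for its class in $\pi_1(S^1\times S^2)=\mathbb Z$.

**Lemma 4.1.** *Let $C_1,C_2$ be continua in $Q=S^1\times S^2$. Suppose $C_1$ contains a loop essential in $Q$, and $C_2$ contains a PL circle $\ell$ with $Q\setminus\ell\cong S^1\times\mathbb R^2$. Put $Y=Q\setminus(C_1\cup C_2)$. If $\tau\in\pi_1(Y)$ has $\varphi(\tau)=\pm1$, then the centraliser of $\tau$ is abelian.*

*Proof.* See Appendix A. ∎

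### 4.1 The manifold $Q$

Fix $x\in F$ and a coordinate ball $U\ni x$ in which $K=F\cap U$ is closed.

Choose an open arc $K_0\ni x$, open in $K$, and a compact arc $K_1\subset K_0$ with $x$ in its interior. By Lemma 2.2 and Proposition 3.5(II), there is an isotopy $h$ with
$$x':=h_1(x)\ne x,\qquad h_t(x)\in K_1,\qquad h_th_s^{-1}(K_1)\subseteq K_0\quad\text{for all }s,t .$$
Stop the isotopy when the track first reaches $x'$, and restart it at the last earlier visit to $x$. We may thus assume that the track of $x$ lies in the arc $J\subseteq K_1$ from $x$ to $x'$.

Put $f=h_1$, and order $K_0$ so that $x<x'$. Both $f$ and $f^{-1}$ are increasing on $K_1$, since there they are joined to the inclusion through embeddings in $K_0$. For an interior point $y$ of $J$ we therefore have
$$f^{-1}(y)<x<y<x'<f(y).$$
Choose a closed round ball $B$ about $y$, and put $B'=f^{-1}(B)$. We take $B$ so small that:

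- $K\cap B\subseteq J\setminus\{x,x'\}$;
- $B'$ misses $B\cup J$, and $f(B)$ misses $J$;
- $h_t(B')\subset U$ for all $t$.

**Lemma 4.2.** *There is a smooth disk $D\subset\operatorname{int}B$ whose boundary $\kappa$ misses $K$, and whose mod $2$ intersection number with $J$ is $1$.*

*Proof.* Let $S\subset\operatorname{int}B$ be a round sphere about $y$. The arcs $[x,y]$ and $[y,x']$ meet $S$ in disjoint compact sets. Let $S_0\subset S$ be a compact smooth subsurface containing the first set in its interior and missing the second. Modulo $2$,
$$J\cdot S_0=[x,y]\cdot S=1,\qquad J\cdot S=0 .$$
Choose a disk in $S$ for each boundary circle of $S_0$. Modulo $2$, these disks sum to $S_0$ or to $S_0+S$. So one of them will do. ∎

Let $\hat U\to U$ be the double cover branched along $\kappa$. Over $U\setminus D$ it consists of two sheets, which we call the first and the second. The part $\hat B$ over $B$ is a copy of $S^2\times\mathbb I$, with one boundary sphere in each sheet.

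Write $S^3=U\cup\{\infty\}$ and $D'=f^{-1}(D)$, and define
$$Q=\bigl(S^3\setminus(D\cup D')\bigr)\cup\hat B .$$
Here the first sheet of $\hat B$ is identified with $B\setminus D$ by the projection. The second sheet is identified with $B'\setminus D'$ by the projection followed by $f^{-1}$.

Thus $Q$ is the union of $\hat B$ and $S^3\setminus\operatorname{int}(B\cup B')$, two copies of $S^2\times\mathbb I$ glued along their boundaries. It is orientable, since $f^{-1}|_B$ preserves orientation. Hence $Q\cong S^1\times S^2$, and $\varphi$ counts signed passages through $\hat B$.

Choose a continuous $u\colon U\to\mathbb I$ which equals $1$ on $B'$. Take its support to be a compact neighbourhood of $B'$ which misses $B\cup J$ and remains in $U$ under $h$. Define $q\colon Q\setminus\{\infty\}\to U$ by
$$q(z)=h_{u(z)}(z)\ \text{ on }U\setminus(D\cup D'),\qquad q=\text{the projection on }\hat B .$$
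The two formulae agree on both sheets.

Put $K_Q=q^{-1}(K)$, a closed subset of $Q\setminus\{\infty\}$. By Proposition 3.5(II), it coincides with $K$ in $U\setminus(D\cup D')$. In $\hat B$ it is an unbranched cover of $K\cap B$. So $K_Q$ is a $1$-manifold.

### 4.2 Closing up the isotopy

**Lemma 4.3.** *There are a ball $V$ about $x$ and a map $\Psi\colon V\times\mathbb R/\mathbb Z\to Q\setminus\{\infty\}$ such that*
$$q\Psi(z,0)=z,\qquad \Psi^{-1}(K_Q)=(V\cap K)\times\mathbb R/\mathbb Z,\qquad \varphi(\Psi(x,-))=\pm1 .$$

*Proof.* Let $N$ be an open neighbourhood of $J$ which misses $\kappa\cup B'\cup f(B)$ and satisfies $h_tf^{-1}(N)\subseteq U$ for all $t$. Let $\hat N$ be its preimage in $\hat U$.

Define $\lambda\colon\hat N\to Q$ to be $z\mapsto z$ on the first sheet, $z\mapsto f^{-1}(z)$ on the second sheet, and the inclusion on $\hat N\cap\hat B$. By the construction of $Q$, this map is well defined and continuous. Only points over $B$ are sent into $\hat B$. By Proposition 3.5(II), $\lambda^{-1}(K_Q)$ is the preimage of $K$.

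Take $V$ so small that $h_t(V)\subseteq N$ for all $t$, that $V$ and $f(V)$ miss $B$, and that $u$ vanishes on $V$. Lift $(z,t)\mapsto h_t(z)$ to $\hat N$, starting on the first sheet.

The track of $x$ is homotopic in $J$, relative to its ends, to the arc $J$. By Lemma 4.2 the lift therefore ends on the second sheet. Its composite $\Psi$ with $\lambda$ satisfies
$$\Psi(z,1)=f^{-1}f(z)=\Psi(z,0).$$
Finally, a path in $\hat U$ from the first sheet outside $\hat B$ to the second sheet outside $\hat B$ passes through $\hat B$ algebraically once. ∎

**Theorem 4.4.** *A plaque in a $3$-manifold which is a $1$-manifold is locally flat.*

*Proof.* Let $c\subseteq K_Q$ be the image of $\Psi(x,-)$. Let $C_1$ be the closure in $Q$ of the component of $K_Q$ containing $c$. The other components, together with $\infty$, form a compact set missing $c$. Cover this set by finitely many closed balls missing $c$.

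Since $c$ is one-dimensional, it separates no connected open set. So there is a PL circle $\ell\subset Q\setminus c$ meeting a sphere $\{\mathrm{pt}\}\times S^2$ transversely in a single point. By the light bulb trick [Ro], $Q\setminus\ell\cong S^1\times\mathbb R^2$. Join the balls to $\ell$ by arcs missing $c$, and call the resulting continuum $C_2$. Then $Y=Q\setminus(C_1\cup C_2)$ satisfies $q(Y)\subseteq U\setminus K$.

Shrink $V$ until the image of $\Psi$ misses $C_2$. Now $\Psi$ maps $(V\setminus K)\times\mathbb R/\mathbb Z$ into $Y$. The image of $\pi_1(V\setminus K)$ commutes with the class $\tau$ of the circle factor, and $\varphi(\tau)=\pm1$. By Lemma 4.1 this image is abelian.

Applying $q$, we find that the image of $\pi_1(V\setminus K)$ in $\pi_1(U\setminus K)$ is abelian. The result follows from Theorem 2.4 and Remark 2.5. ∎

## 5 Two-dimensional plaques and the orbit theorem

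We keep $n=3$. Here we show that a nowhere dense plaque containing a triod is a locally flat surface. Two isotopies provide a singular disk in the plaque. The same isotopies provide parallel copies of this disk in the complement, and these copies control the local topology of the complement.

### 5.1 Essential disks

**Lemma 5.1.** *Let $F$ be a plaque containing a triod. Let $x\in F$, and let $U\ni x$ be a coordinate ball in which $F\cap U$ is closed. There are isotopies $h,k$ and a loop $\omega$ in $U$ such that*
$$R(s,t)=h_tk_s(x)$$
*maps $\mathbb I^2$ into $F\cap U$, and $\omega$ misses $R(\partial\mathbb I^2)$ and has linking number $1$ with $R|_{\partial\mathbb I^2}$.*

*Proof.* By local homogeneity, every point of $F$ is the centre of a triod. By Lemma 3.2(II) and §2.2, every non-empty open subset of $F$ therefore contains a simple closed curve.

Let $A\subset F\cap U$ be a Peano continuum which is a neighbourhood of $x$ in $F$. Let $z\ne x$ be an interior point of $A$. By Lemma 2.2 there is an isotopy $h$ with $h_1(z)\ne z$, which keeps $A$ inside $U$, and for which the track of $x$ misses $z$.

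Choose an open ball $B\subset U$ about $z$ which misses both $h_1(B)$ and the track of $x$. Take a simple closed curve $\lambda\subset A\cap B$, and an arc $\alpha\subset A$ from $x$ to $\lambda$.

By Alexander duality, some loop $\omega$ in $B\setminus\lambda$ links $\lambda$ once. Push $\omega$ off the one-dimensional set $\alpha\cup\lambda\cup h_1(\alpha\cup\lambda)$. It does not link $h_1(\lambda)$, which misses $B$.

Approximate the loop $\alpha\lambda\alpha^{-1}$ closely by a closed track $k_s(x)$. Then $R$ has image in $U$, and hence in $F$. Two opposite sides of $R$ are the track of $x$ under $h$, and they cancel. The other two sides are loops with linking numbers $1$ and $0$ with $\omega$. ∎

**Lemma 5.2.** *In Lemma 5.1, suppose also that $F$ is nowhere dense. Then $x$ has a neighbourhood $V\subseteq U$ such that:*

*(I) $V\setminus F$ meets at most two components of $U\setminus F$;*

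*(II) every loop in $V\setminus F$ is null-homotopic in $U\setminus F$.*

*Moreover, (III) if $U$ is sufficiently small, exactly two components of $U\setminus F$ accumulate at $x$.*

*Proof.* A path in $U\setminus R(\partial\mathbb I^2)$ with ends off $F$ has an intersection number with $R$. Subdivide $\omega$ finely, and move the subdivision points off $F$. The intersection numbers $d_i$ of the resulting subpaths $\omega_i$ sum to $1$, with suitable orientations. Discard those with $d_i=0$.

We first replace each remaining $\omega_i$ by a path which meets $F$ only once. If the subdivision is fine enough, then by Lemma 3.2(I) the following construction takes place inside a ball $B_i\subset U\setminus R(\partial\mathbb I^2)$.

Let $p,p'$ be the ends of $\omega_i$, and let $y,y'$ be nearest points of $F$ to them. Take an isotopy $g$ with a short track from $y'$ to $y$. Choose $p''\in[p',y')$ so near $y'$ that $g$ keeps the segment $[p'',y']$ in $B_i$. Let $\beta_i$ be the segment $[p,y]$ followed by $g_1([y',p''])$.

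This path meets $F$ only at $y$. Its end $g_1(p'')$ is joined to $p'$ in $B_i\setminus F$, so its intersection number with $R$ is still $d_i$.

For $b$ near $x$, put $R_b(s,t)=h_tk_s(b)$. Choose a ball $V$ about $x$ such that, for all $b\in V$:

- $R_b$ has image in $U$ and misses the ends of all the $\beta_i$;
- $R_b(\partial\mathbb I^2)$ misses all the $\beta_i$.

Then $R_b\cdot\beta_i=d_i$ for all $b\in V$. If $b\notin F$, then $R_b$ misses $F$, by Proposition 3.5(II).

(I) Fix one index $i$. For $b\in V\setminus F$, the disk $R_b$ contains $b$, misses $F$, and meets $\beta_i$. So $b$ lies in the same component of $U\setminus F$ as one of the two halves of $\beta_i$.

(II) Let $\gamma\colon\mathbb R/\mathbb Z\to V\setminus F$ be a loop, and let $Y$ be the component of $U\setminus F$ containing it. The disks $R_{\gamma(\theta)}$ fill a compact subset of $Y$. Delete from $\beta_i$ a short middle portion which contains $y$ and whose closure misses this subset. Two compact paths in $U\setminus F$ remain. Let $\Lambda$ be the set of lifts, to the universal cover of $Y$, of those which lie in $Y$. The deck group acts freely on $\Lambda$.

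Lift the disks to a continuous family $\tilde R_\theta$, $\theta\in\mathbb R$. The function
$$\Lambda\to\mathbb Z,\qquad\tilde\beta\mapsto\tilde R_\theta\cdot\tilde\beta$$
has finite support, has sum $d_i$, and is independent of $\theta$. Now $\tilde R_1$ is the translate of $\tilde R_0$ by $[\gamma]$, so this function is invariant under $[\gamma]$. Hence $[\gamma]$ has finite order dividing $d_i$. Since $\sum d_i=1$, the class $[\gamma]$ is trivial.

(III) The two halves of $\beta_i$ lie in different components of $B_i\setminus F$. Otherwise we could close $\beta_i$ to a loop in $B_i$ with linking number $d_i\ne0$ with $R|_{\partial\mathbb I^2}$, which is impossible. Both of these components accumulate at $y$. Local homogeneity transfers this property to $x$, and (I) completes the proof. ∎

**Theorem 5.3.** *A nowhere dense plaque $F$ in a $3$-manifold which contains a triod is a locally flat $2$-manifold.*

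*Proof.* Use coefficients $\mathbb Z/2$. By Alexander duality, the stalk of $\mathcal H_p(F)$ at $x$ is
$$\varinjlim_U H^{3-p}(U,U\setminus F),$$
where $U$ runs over the coordinate balls about $x$.

It vanishes for $p\ge3$, since $F$ is nowhere dense. It vanishes for $p=1$, by Lemma 5.2(II). It vanishes for $p=0$, since $F$ is locally connected without isolated points, so that $H^0_c(F\cap U)=0$ for small $U$. For $p=2$ it is $\mathbb Z/2$, by Lemma 5.2(I) and (III).

Let $W$ be a component of $U\setminus F$ accumulating at $x$. Then $W$ accumulates at each nearby point $y\in F$. To see this, apply an isotopy whose track runs from $x$ to $y$ in $U$, and use Proposition 3.5(II). This holds for both components in Lemma 5.2(III). So the indicator function of one of them generates $\mathcal H_2$ at all points near $x$, and $\mathcal H_2$ is locally constant.

By Theorem 2.6, $F$ is a $2$-manifold. It is locally flat by Lemma 5.2(II) and Theorem 2.3. ∎

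### 5.2 Orbits in $3$-manifolds

*Proof* (of Theorems 1.1 and 1.2(I)). Let $F$ be a plaque of $\mathcal O$. By local homogeneity, one of the following cases holds.

- $F$ is discrete. Then $\mathcal O$ is a point.
- $F$ is open in $M$.
- $F$ is nowhere dense and contains a triod. Then Theorem 5.3 applies.
- $F$ has no isolated points and no triods. By Lemma 3.2(II), each point has a neighbourhood which is an arc or a circle. By local homogeneity $F$ is a $1$-manifold, and Theorem 4.4 applies.

So $\mathcal O$, with the orbit topology, is a connected manifold, and its inclusion in $M$ is as required in Theorem 1.1. Theorem 1.2(I) follows by Proposition 3.5(IV). ∎

**Corollary 5.4.** *Let $K$ be a simple closed curve in a $3$-manifold. An ambient isotopy which preserves $K$ setwise at all times fixes each point at which $K$ is not locally flat.*

*Proof.* Let $G$ be the path component of the identity in the group of homeomorphisms preserving $K$. Suppose $x\in K$ is not fixed by $G$. A plaque through $x$ is then a locally flat $1$-manifold contained in $K$, and hence is a neighbourhood of $x$ in $K$. ∎

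## 6 Codimension one: transport of germs along tracks

In this section $n\ge3$ is arbitrary. A two-parameter family is now too small for the argument of Section 5. Instead we show that the local cohomology of the complement, with any twisted coefficients, is locally constant along the plaque. A dimension count then forces it to vanish in degree one.

### 6.1 Sheaves constant along tracks

Not every path need be a track, so the next statement is not a formality. We prove it by applying Lemma 3.3 in a space which records the transport of all germs at once.

**Proposition 6.1.** *Let $\Sigma$ be a plaque which is a manifold. A sheaf on $\Sigma$ whose pullback along each track in $\Sigma$ is constant is locally constant.*

*Proof.* We may assume that $\Sigma$ is connected. Let $E\to\Sigma$ be the étale space of the sheaf. Tracks lift uniquely from any initial germ, and transport along a track is a bijection of stalks.

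By Remark 3.6, two sections over a connected open set which agree at one point agree everywhere. Hence $E$ is Hausdorff. Also, a continuous family of tracks, with continuously chosen initial germs, has a continuous lift. (Cover one lifted track by finitely many local sections, and use uniqueness for the nearby tracks.)

Fix $x\in\Sigma$, put $S=E_x$, and let
$$Z=\{(y,\theta)\in\Sigma\times E^S:\ \theta(s)\in E_y\text{ for all }s\in S\},$$
with the product topology. This space is Hausdorff, and $Z\to\Sigma$ has totally disconnected fibres. Tracks, and families of tracks, lift to $Z$ coordinatewise.

Let $\mathcal A$ consist of the images of continuous maps
$$P\to Z,\qquad u\mapsto(g(u)x,\theta_u),$$
where $P$ is a non-empty compact polyhedron, $g\colon P\to G$ is continuous, and each $\theta_u$ is a bijection onto the stalk. The point $(x,\mathrm{id})$ is one such image. The members of $\mathcal A$ are compact and metrisable. By §2.2 they have dimension at most $\dim\Sigma$.

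Take $A$, $O$ and $F$ from Lemma 3.3. For a short time, any isotopy keeps the projection of $A$ inside $\Sigma$. It then lifts to a homotopy of $A$ through injective maps, with image in $\mathcal A$. So a lifted track starting in $F$ stays in $F$ for a short time. Since $F$ is closed in $O$, it stays in $F$ for as long as it stays in $O$.

Choose $(y_0,\theta_0)\in F$. This point has a neighbourhood inside $O$ of the form
$$O_0=\{(y,\theta):\ y\in W,\ \theta(s_i)=\sigma_i(y)\text{ for }i=1,\dots,r\},$$
where $W\subseteq\Sigma$ is an open ball, $s_i\in S$, and the $\sigma_i$ are sections over $W$. The lift from $(y_0,\theta_0)$ of *any* track in $W$ stays in $O_0$. It therefore stays in the compact set $A$.

Let $\Omega$ be a component of $E|_W$. By Remark 3.6, $\Omega$ contains a germ $\theta_0(s)$, and each of its points can be reached from this germ by lifting a track in $W$. Hence $\Omega$ lies in the projection of $A$ to the coordinate $s$, which is compact.

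As $\Omega$ is closed in $E|_W$, the local homeomorphism $\Omega\to W$ is proper. It is thus a covering of a ball, and so a homeomorphism. Therefore the sheaf is constant on $W$.

Finally, any $y\in\Sigma$ is joined to $y_0$ by a track in $\Sigma$. The corresponding isotopy moves a neighbourhood of $y$, within $\Sigma$, into $W$. Lifting it shows that the sheaf is constant near $y$. ∎

### 6.2 Local flatness of hypersurfaces

**Theorem 6.2.** *A plaque in an $n$-manifold which is an $(n-1)$-manifold is locally flat.*

*Proof.* Let $x$ be a point of the plaque. Let $U\ni x$ be a coordinate ball which meets the plaque in a closed subset $\Sigma$ of $U$. Let $j\colon U\setminus\Sigma\to U$ be the inclusion, and let $L$ be any local system of abelian groups on $U\setminus\Sigma$. Put
$$\mathcal F=(Rj_*L)|_\Sigma,\qquad \mathcal H^p=(R^pj_*L)|_\Sigma .$$
The stalk $\mathcal H^p_y$ is $\varinjlim H^p(N\setminus\Sigma;L)$, over the neighbourhoods $N$ of $y$.

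*Step 1: each $\mathcal H^p$ is locally constant.* Let $h_t(y)$ be a track in $\Sigma$, with $h$ an isotopy. Choose an open $N\ni y$ with $h_t(N)\subseteq U$ for all $t$. The map
$$\Theta\colon N\times\mathbb I\to U\times\mathbb I,\qquad(z,t)\mapsto(h_t(z),t)$$
is an open embedding. By Proposition 3.5(II), $\Theta^{-1}(\Sigma\times\mathbb I)=(N\cap\Sigma)\times\mathbb I$.

Write $\mathrm{pr}$ for the projections forgetting $\mathbb I$. Homotopy invariance on product neighbourhoods gives
$$R^p(j\times\mathrm{id})_*\,\mathrm{pr}^*L=\mathrm{pr}^*R^pj_*L .$$
The local system $\Theta^*\mathrm{pr}^*L$ on $(N\setminus\Sigma)\times\mathbb I$ restricts to $L$ at time $0$, so it is isomorphic to $\mathrm{pr}^*L$. Hence
$$\Theta^*\mathrm{pr}^*R^pj_*L\cong\mathrm{pr}^*R^pj_*L\quad\text{on }N\times\mathbb I .$$
Restriction to $\{y\}\times\mathbb I$ shows that $\mathcal H^p$ is constant along the track. Now apply Proposition 6.1.

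*Step 2: $\mathcal H^1_x=0$.* Let $D\subset\Sigma$ be a closed $(n-1)$-ball about $x$. By Step 1, the hypercohomology spectral sequence of $(D,\partial D)$ is concentrated in column $n-1$. Using also the continuity of sheaf cohomology on compact sets, we get
$$\mathcal H^1_x\cong H^n(D,\partial D;\mathcal F)\cong\varinjlim H^n(N\setminus\Sigma,\ N'\setminus\Sigma;\ L).$$
Here $(N,N')$ runs over the open neighbourhoods of the pair $(D,\partial D)$ in $U$.

We may take $N'=\operatorname{int}P$, where $P\subset N$ is a compact PL $n$-manifold with boundary and $U\setminus\operatorname{int}P$ is connected. Indeed, $\partial D$ has dimension $n-2$, so the components of $U\setminus P$ can be joined by drilling along arcs which miss $\partial D$.

The manifold with boundary $T=N\setminus(\Sigma\cup\operatorname{int}P)$ is open in the connected non-compact manifold $U\setminus\operatorname{int}P$. So $T$ has no compact component. Excision and Poincaré duality with locally finite homology give
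$$H^n(N\setminus\Sigma,N'\setminus\Sigma;L)\cong H^n(T,\partial T;L)\cong H_0^{\mathrm{lf}}(T;L)=0 .$$

*Step 3: small loops contract.* On each component of $U\setminus\Sigma$, with fundamental group $\pi$, consider the augmentation sequence of local systems
$$0\to L\to\mathbb Z[\pi]\to\mathbb Z\to0 .$$
By Step 2, the coboundary of the section $1$ vanishes on $V\setminus\Sigma$ for some neighbourhood $V$ of $x$. So $1$ lifts there to a section of $\mathbb Z[\pi]$.

Let $H\le\pi$ be the image of the fundamental group of a component of $V\setminus\Sigma$. Then $H$ fixes an element of $\mathbb Z[\pi]$ of augmentation $1$. Since $H$ acts freely on $\pi$, it is finite and its order divides $1$. Thus $H$ is trivial, and Theorem 2.3 applies. ∎

Theorem 1.2(II) follows, since by Proposition 3.5(IV) the plaques of $X$ are open in $X$.

## 7 Examples

These examples show the role of each hypothesis.

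**Example 7.1** (Higher codimension). Let $c\ge3$ and $k\ge1$. There is an arc $\alpha\subset\mathbb R^c$ whose complement is not simply connected [FA, Bl]. By [AC],
$$(\mathbb R^c/\alpha)\times\mathbb R^k\cong\mathbb R^{c+k}.$$
The group $\mathbb R^k$ acts by translations, and $\{\alpha\}\times\mathbb R^k$ is a closed orbit. Its complement is not simply connected. Since it has codimension at least three, it is not locally flat. So local flatness in Theorem 1.1 fails for each $n\ge4$, and Theorem 1.2(II) has no analogue in any codimension $c\ge3$.

**Example 7.2** (Homeomorphisms in place of isotopies). The homogeneously embedded wild knots of [Sh74, HV] are wild at every point. By Corollary 5.4, an isotopy preserving one of them fixes it pointwise, although the homeomorphisms preserving it act transitively on it.

**Example 7.3** (Immersed orbits). A dense line in the $3$-torus is homogeneous by isotopy, and is not a submanifold. So local compactness is needed in Theorem 1.2(I).

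**Question.** Let $n\ge4$. Is every $(n-2)$-manifold in an $n$-manifold which is homogeneous by isotopy locally flat?

## A Appendix

### A.1 Proof of Lemma 4.1

We use the following case of the enclosing theorem for the characteristic submanifold.

**Theorem A.1** ([JS, Jo]). *Let $Y_0$ be a compact, orientable, irreducible $3$-manifold with non-empty boundary, and let $P$ be a pair of pants. Suppose a map $P\times S^1\to Y_0$ has non-cyclic image on fundamental groups and does not kill the circle factor. Then it is homotopic into a compact connected Seifert fibred submanifold of $\operatorname{int}Y_0$.*

*Proof* (of Lemma 4.1). Suppose $a,b\in\pi_1(Y)$ commute with $\tau$ but not with each other. These three elements are carried by a map $P\times S^1\to Y$.

Choose a compact PL manifold neighbourhood $T$ of $C_1\cup C_2$ which misses the image of this map, and each of whose components contains $C_1$ or $C_2$. Let $Y_0$ be the closure of the component of $Q\setminus T$ containing the image.

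Put $W=Q\setminus\ell\cong S^1\times\mathbb R^2$. A PL sphere in $\operatorname{int}Y_0$ bounds a ball in $W$. No component of $T$ lies in this ball, since each contains a loop essential in $Q$. So $Y_0$ is irreducible. By Theorem A.1, after conjugation, $a,b,\tau$ come from elements of $\pi_1(\Xi)$ for a Seifert fibred submanifold $\Xi\subset Y_0$. There too, $a$ and $b$ commute with $\tau$ but not with each other.

The manifold $W$ embeds in $\mathbb R^3$. So $\Xi$ has non-empty boundary and contains no Klein bottle, and its base is orientable. Thus the class $e$ of a regular fibre is central, and $\pi_1(\Xi)/\langle e\rangle$ is a free product of cyclic groups.

In such a free product, non-trivial elements have cyclic centralisers. If $\tau\notin\langle e\rangle$, the images of $a$ and $b$ would therefore lie in a cyclic group, and $a,b$ would commute. Hence $\tau\in\langle e\rangle$, and $\varphi(e)=\pm1$. In particular $e$ is not a proper power, so $\Xi$ has no exceptional fibres.

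Each boundary torus of $\Xi$ is compressible in the irreducible manifold $W$. It does not lie in a ball, since it contains a fibre. So it bounds a solid torus in $W$.

As $W$ has one end, exactly one complementary region of $\Xi$ in $W$ has non-compact closure. The closures of the others are solid tori $W_1,\dots,W_r$, and
$$W_0=\Xi\cup W_1\cup\dots\cup W_r$$
is also a solid torus.

Since $\varphi(e)=\pm1$, the fibre is a longitude of each $W_i$. The fibration therefore extends to a circle bundle structure on $W_0$. Its base has fundamental group $\pi_1(W_0)/\langle e\rangle=1$, so is a disk.

The continuum $C_2$ misses $\Xi$ and contains $\ell$, so it misses $W_0$. The continuum $C_1$ misses $\Xi$, so it meets at most one of $W_1,\dots,W_r$. Remove the interior of that solid torus, if there is one, from $W_0$.

What remains lies in $Y$, contains $\Xi$, and is an orientable circle bundle over a disk or an annulus. Its fundamental group is abelian. Hence $a$ and $b$ commute in $\pi_1(Y)$, a contradiction. ∎
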